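\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Stability and decay for the Euler-Maxwell equations]
{A short proof of stability and decay for the compressible Euler-Maxwell
equations with nonconstant background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped compressible Euler-Maxwell equations in $\R^3$ with an
ion density close to a constant. Liu and Zhu proved that the stationary solution
is asymptotically stable and found the rates of convergence. We give a short
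proof of their theorem which needs no decay estimate for the linearized
system and no bootstrap on the rates. In the momentum variable there is a
single source term, and it lies in the damped equation. The basic energy
inequality then controls the low frequencies for all time, and one Fourier
splitting gives the rates. The $L^1$ norm of the data need not be small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The one-fluid Euler-Maxwell system describes a gas of electrons which moves
through immobile ions and generates its own electromagnetic field. With friction
included and the physical constants normalized, it reads
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\pa_t n+\na\cdot(nu)=0,\\
&\pa_t u+u\cdot\na u+\tfrac1n\na p(n)=-(E+u\times B)-u,\\
&\pa_t E-\na\times B=nu,\\
&\pa_t B+\na\times E=0,\\
&\na\cdot E=n_b(x)-n,\qquad \na\cdot B=0,
\end{aligned}\right.
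\end{equation}
for $t>0$ and $x\in\R^3$. The unknowns are the electron density $n$, the velocity
$u$, and the fields $E$ and $B$. The ion density $n_b$ is given, and
$p(n)=n^\ga$ with $\ga>1$. We prescribe
\begin{equation}\label{data}
[n,u,E,B]|_{t=0}=[n_0,u_0,E_0,B_0],\qquad
\na\cdot E_0=n_b-n_0,\quad \na\cdot B_0=0 .
\end{equation}

Let $h(n)=\frac{\ga}{\ga-1}n^{\ga-1}$ be the enthalpy, so that $nh'(n)=p'(n)$
and $h'(1)=p'(1)=\ga$. The state $[n_{st},0,E_{st},0]$ is a stationary solution
exactly when
\begin{equation}\label{stat}
E_{st}=-\na h(n_{st}),\qquad \na\cdot E_{st}=n_b-n_{st}.
\end{equation}
As in \cite{LZ}, we solve these equations in the spaces $W^{m,2}_\ell$ with norm
\[
\|f\|_{W^{m,2}_\ell}^2=\sum_{|\al|\le m}\int_{\R^3}(1+|x|)^\ell|\pa^\al f|^2dx .
\]
Only $W^{m,2}_0=H^m$ is used for stability.

\begin{theorem}\label{thm.stat}
Let $m\ge2$ and $\ell\ge0$ be integers. If $\|n_b-1\|_{W^{m,2}_\ell}$ is small
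enough, then \eqref{stat} has a solution with
\begin{equation}\label{stat.est}
\|n_{st}-1\|_{W^{m+2,2}_\ell}+\|E_{st}\|_{W^{m+1,2}_\ell}
\le C\|n_b-1\|_{W^{m,2}_\ell}.
\end{equation}
It is the only solution with $n_{st}-1\in H^2$ and $\inf n_{st}>0$.
\end{theorem}

For constant $n_b$, small global solutions and their decay were obtained by Duan
\cite{Duan}, Ueda-Wang-Kawashima \cite{UWK} and Ueda-Kawashima \cite{UK}.
Tan-Wang-Wang \cite{TWW} replaced the linear decay analysis by interpolation with
negative Sobolev and Besov norms, and removed the smallness of the data in $L^1$.
Xu-Mori-Kawashima \cite{XMK} obtained the $L^2$ rate for data small in
$H^3\cap L^1$. For nonconstant $n_b$, stability with rates is due to Liu-Zhu
\cite{LZ}. Stationary states far from constants were studied by Peng \cite{Peng}
on the torus and by Liu-Guo-Peng \cite{LGP} in $\R^3$. See also \cite{UK2} for
non-isentropic flow and \cite{FLMWC} for viscous flow. We know of no proof of the
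rates below for nonconstant $n_b$ other than that of \cite{LZ}.

Our purpose is to give a simpler one. Write $\|\cdot\|_s$ for the $H^s$ norm and
$\|\cdot\|$ for the $L^2$ norm, and set
\[
U=[n-n_{st},\,u,\,E-E_{st},\,B],\qquad U_0=U|_{t=0}.
\]

\begin{theorem}\label{thm.main}
Let $N\ge3$ be an integer. There are constants $\varepsilon_0,\varepsilon_1,C>0$,
depending only on $N$ and $\ga$, with the following properties.

{\rm(i)} If $\|n_b-1\|_{N-1}+\|U_0\|_N\le\varepsilon_0$, then
\eqref{EM}--\eqref{data} has a unique global solution with
\[
U\in C([0,\infty);H^N)\cap{\rm Lip}([0,\infty);H^{N-1}),
\]
and $\sup_{t\ge0}\|U(t)\|_N\le C\|U_0\|_N$.

{\rm(ii)} If $\|n_b-1\|_{N+2}+\|U_0\|_{N+3}\le\varepsilon_1$ and
\[
M:=\|U_0\|_{N+3}+\|[u_0,E_0-E_{st},B_0]\|_{L^1}<\infty,
\]
then for all $t\ge0$,
\begin{align}
\|U(t)\|_N&\le CM(1+t)^{-3/4},\label{dec0}\\
\|\na U(t)\|_{N-1}&\le CM(1+t)^{-5/4},\label{dec1}\\
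\|[n-n_{st},u,E-E_{st}](t)\|&\le CM(1+t)^{-5/4}.\label{dec2}
\end{align}
\end{theorem}

This contains every assertion of \cite[Theorem 1.2]{LZ}; the componentwise rates
stated there are \eqref{dec0} and \eqref{dec2} with $N=3$. Our hypotheses are
slightly weaker. In \cite{LZ}, the data are also small in $L^1$, the function
$n_b-1$ is small in $H^{N+1}$ for (i) and in $H^{N+4}$ for (ii), and the rate
\eqref{dec2} for $E$ requires data in $H^7$ instead of $H^6$.

The difficulty caused by the background is that terms such as $(n_{st}-1)u$ are
linear in $U$, so they decay no faster than the solution. In \cite{LZ} they are
treated with Duan's estimates on the Green function, an iteration of
time-weighted inequalities through four Sobolev levels, and a bootstrap on two
coupled time-weighted norms. We need none of these, because our low-frequency
bound does not require the source to decay at any rate. In terms of the momentum
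$j=nu$, the system has constant coefficients apart from one source $g$, which
occurs in the damped equation. The damping absorbs it, so the energy at
frequencies $|\xi|\le r$ grows by at most
\[
Cr^3\int_0^\infty\|g\|_{L^1}^2\,dt .
\]
Every term of $g$ is the product of a function bounded in $L^2$ and a dissipated
quantity, whether or not it involves the background. Hence this integral is
finite by the energy inequality that gives global existence. One frequency
splitting then yields \eqref{dec0} and \eqref{dec1} together, and \eqref{dec2}
follows from a $2\times2$ linear ordinary differential equation.

The simplification lies in this observation; the tools are known. The momentum
formulation, and the absorption of its source by the damping, appear for constant
$n_b$ in \cite{XMK}, where they lead to a convolution inequality closed by a
bootstrap. The symmetrizer is the usual one, as in \cite{UWK,XMK}. The
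interactive functional is a condensed form of those in \cite{Duan,UK}. Weighting
the energy by the density and moving one derivative off the electric field are
ideas of \cite{LZ}. The plan of propagating a low-frequency norm and then
interpolating is that of \cite{TWW}; see also \cite{HIS} for the
Navier-Stokes-Maxwell system. The splitting is Schonbek's \cite{Sch}, with high
frequencies paid for by extra regularity in the manner of \cite{SG,TWW}. Apart
from elementary facts on Sobolev spaces, the only result we use without proof is
the classical local theory of symmetric hyperbolic systems.

We fix some notation. Constants $C$ and $\lambda$ are positive and depend only on
$\ga$ and the indices of the spaces, and $a\sim b$ means
$\lambda a\le b\le Ca$. The norm $\|\cdot\|_s$ comes from the real inner product
\[
\langle f,v\rangle_s=\int_{\R^3}(1+|\xi|^2)^s\hat f\cdot\overline{\hat v}\,d\xi,
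\qquad \langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_0,
\]
where the Fourier transform is unitary. We write $\na^kv$ for the array of
derivatives of order $k$, and $[\pa^\al,f]v=\pa^\al(fv)-f\pa^\al v$.

Section 2 constructs the stationary solution. Section 3 contains the energy
estimate and the proof of (i). Section 4 proves (ii).

\section{Existence of the stationary solution}

With $n_{st}=1+\sigma$, system \eqref{stat} reduces to
\[
T(\sigma):=\sigma-\Delta h(1+\sigma)=n_b-1 .
\]
Let $w=(1+\epsilon^2|x|^2)^{\ell/4}$ with $0<\epsilon\le1$. Then $w\ge1$, and
$|\pa^\beta w^{\pm1}|\le C_\beta\,\epsilon\,w^{\pm1}$ for $\beta\ne0$. So for
fixed $\epsilon$ the norm of $W^{s,2}_\ell$ is equivalent to $\|wf\|_s$, and this
space is a Banach algebra for $s\ge2$. Expanding $h$ in a power series at $1$, we
see that $T:W^{m+2,2}_\ell\to W^{m,2}_\ell$ is analytic near $0$, with $T(0)=0$
and $T'(0)=1-\ga\Delta$.

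As an operator from $H^{m+2}$ to $H^m$, $w(1-\ga\Delta)w^{-1}$ differs by
$O(\epsilon)$ from the isomorphism $1-\ga\Delta$. Taking $\epsilon$ small shows
that $T'(0)$ is invertible. The inverse function theorem now gives a solution
satisfying \eqref{stat.est}.

If $n_1,n_2$ are two solutions in the stated class, test the difference of their
equations with $d=h(n_1)-h(n_2)\in H^2$. This gives
$\langle n_1-n_2,d\rangle+\|\na d\|^2=0$. Since $h$ is strictly increasing,
$n_1=n_2$. Theorem \ref{thm.stat} is proved. \qed

\section{Stability of the stationary solution}

\subsection{Reformulation of the problem}
Put $\rho=n-n_{st}$ and $F=E-E_{st}$, so that $U=[\rho,u,F,B]$. We have
\[
\na h(n)-\na h(n_{st})=h'(n)\na\rho+\rho a,\qquad
a:=\Big(\int_0^1h''(n_{st}+\theta\rho)\,d\theta\Big)\na n_{st}.
\]
Subtracting \eqref{stat} from \eqref{EM} therefore gives
\begin{equation}\label{vel}
\left\{\begin{aligned}
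&(\pa_t+u\cdot\na)\rho+n\na\cdot u=-u\cdot\na n_{st},\\
&(\pa_t+u\cdot\na)u+h'(n)\na\rho+F+u=-u\times B-\rho a,\\
&\pa_tF-\na\times B=nu,\qquad \pa_tB+\na\times F=0 .
\end{aligned}\right.
\end{equation}
In terms of the momentum $j=nu$, these equations and the constraints become
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\pa_t\rho+\na\cdot j=0,\\
&\pa_tj+\ga\na\rho+F+j=g,\\
&\pa_tF-\na\times B=j,\qquad \pa_tB+\na\times F=0,\\
&\na\cdot F=-\rho,\qquad \na\cdot B=0,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{g}
g=-(\na\cdot j)u-n\,u\cdot\na u-n\,u\times B-n\rho a
-(p'(n)-\ga)\na\rho-(n-1)F .
\end{equation}

We treat the full energy ($k=0$) and the high-order energy ($k=1$) at the same
time. The dissipation rates are
\[
\cD_k=\|\na^k[\rho,u]\|_{N-k}^2+\|\na^kF\|_{N-k-1}^2
+\|\na^{k+1}B\|_{N-k-2}^2,\qquad k=0,1 .
\]
Note that $\cD_1\le\cD_0$.

\begin{proposition}\label{prop}
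Let $N\ge3$. There is $\eta_N>0$ with the following property. Suppose that
$U\in C([0,T];H^N)\cap C^1([0,T];H^{N-1})$ comes from a solution of \eqref{EM},
and that
\begin{equation}\label{small}
\eta:=\|n_{st}-1\|_{N+1}+\sup_{0\le t\le T}\|U(t)\|_N\le\eta_N .
\end{equation}
Then for $k=0,1$ there is a functional $\cE_k\sim\|\na^kU\|_{N-k}^2$ such that
\begin{equation}\label{lyap}
\frac{d}{dt}\cE_k+\lambda\cD_k\le0\qquad\text{on }[0,T].
\end{equation}
\end{proposition}

\subsection{A priori estimates}
All nonlinear terms are handled by the next lemma. Its point is that only
derivatives of $v$ appear on the right.

\begin{lemma}\label{lem.prod}
Let $s\ge2$ be an integer and $v\in H^s$. Then
\begin{align}
\|fv\|_s&\le C\|f\|_s\|\na v\|_{s-1},\label{prod}\\
\|[\pa^\al,f]v\|_{s+1-|\al|}&\le C\|\na f\|_s\|\na v\|_{s-1},
\qquad|\al|\le s+1 .\label{comm}
\end{align}
\end{lemma}

\begin{proof}
We claim that $\|\pa^\beta f\,\pa^{\beta'}v\|\le C\|f\|_s\|\na v\|_{s-1}$ whenever
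$|\beta|+|\beta'|\le s$. If $\beta'=0$, use $\|v\|_{L^\infty}\le C\|\na v\|_1$.
If $\beta'\neq0$ and $\beta=0$, use $\|f\|_{L^\infty}\le C\|f\|_2$. Otherwise
both orders are at most $s-1$, and we apply $H^1\subset L^4$ to each factor.
Leibniz's rule now gives \eqref{prod}. In the commutator at least one derivative
falls on $f$, so \eqref{comm} follows from the claim with $\na f$ in place of $f$.
\end{proof}

Assume \eqref{small} with $\eta_N$ small. Since $H^N$ is an algebra and $h,p$ are
analytic near $1$, we have $\frac12\le n\le2$ and
\begin{equation}\label{coef}
\|[\,n-1,\ h'(n)-\ga,\ p'(n)-\ga,\ a,\ j\,]\|_N\le C\eta .
\end{equation}

\begin{lemma}\label{lem.g}
Under \eqref{small},
\[
\|j-u\|_N\le C\eta\|\na u\|_{N-1},\qquad
\|g\|_{N-1}^2\le C\eta^2\cD_1,\qquad
\|g\|_{L^1}^2\le C\eta^2\cD_0 .
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{prod} for $j-u=(n-1)u$. By \eqref{g} and \eqref{coef},
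each component of $g$ is a sum of products $fv$, where $\|f\|_{N-1}\le C\eta$ and
$v$ is a component of $u$, $\rho$, $\na\rho$ or $F$. Every such $v$ satisfies
$\|\na v\|_{N-2}^2\le\cD_1$ and $\|v\|^2\le\cD_0$. The second bound is thus
\eqref{prod} with $s=N-1$, and the third is the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Differential inequalities are understood in the sense of distributions in $t$.
At the top order, the identities below are obtained by mollifying in $x$ and
passing to the limit. Friedrichs' commutator lemma applies because $n$ and $u$
are Lipschitz.

\medskip
\textbf{Step 1. Dissipation of $u$.} Define
\[
\cS_k=\frac12\sum_{k\le|\al|\le N}\int_{\R^3}\Big(h'(n)|\pa^\al\rho|^2
+n|\pa^\al u|^2+|\pa^\al F|^2+|\pa^\al B|^2\Big)dx .
\]
Clearly $\cS_k\sim\|\na^kU\|_{N-k}^2$. We show that
\begin{equation}\label{step1}
\frac{d}{dt}\cS_k+\lambda\|\na^ku\|_{N-k}^2\le C\eta\,\cD_k .
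\end{equation}
Let $k\le|\al|\le N$, and write $\rho^\al=\pa^\al\rho$, and so on. By \eqref{vel},
\[
\begin{aligned}
&(\pa_t+u\cdot\na)\rho^\al+n\na\cdot u^\al=R_1,\\
&(\pa_t+u\cdot\na)u^\al+h'(n)\na\rho^\al+F^\al+u^\al=R_2,\\
&\pa_tF^\al-\na\times B^\al-nu^\al=[\pa^\al,n]u,\qquad
\pa_tB^\al+\na\times F^\al=0,
\end{aligned}
\]
where
\[
\begin{aligned}
R_1&=-[\pa^\al,u]\cdot\na\rho-[\pa^\al,n]\na\cdot u-\pa^\al(u\cdot\na n_{st}),\\
R_2&=-[\pa^\al,u]\cdot\na u-[\pa^\al,h'(n)]\na\rho-\pa^\al(u\times B+\rho a).
\end{aligned}
\]
Apply \eqref{comm} with $s=N-1$ to the commutators. Apply \eqref{prod} with $s=N$
and $v=u$ or $v=\rho$ to the other terms. This gives
$\|[R_1,R_2]\|\le C\eta\,\cD_1^{1/2}$.

Test the four equations with $h'(n)\rho^\al$, $nu^\al$, $F^\al$ and $B^\al$, and
add. The curl terms cancel, and so do the terms $nu^\al\cdot F^\al$. The pressure
terms combine to $p'(n)\na\cdot(\rho^\al u^\al)$. Using
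$\pa_tn+\na\cdot(nu)=0$, we obtain
\begin{align*}
\frac12\frac{d}{dt}&\int\Big(h'(n)|\rho^\al|^2+n|u^\al|^2+|F^\al|^2
+|B^\al|^2\Big)dx+\int n|u^\al|^2dx\\
&=\int\Big(\tfrac12\big(h'(n)-nh''(n)\big)(\na\cdot u)|\rho^\al|^2
+\rho^\al u^\al\cdot\na p'(n)\Big)dx\\
&\quad+\langle R_1,h'(n)\rho^\al\rangle+\langle R_2,nu^\al\rangle
+\langle[\pa^\al,n]u,F^\al\rangle .
\end{align*}
Since $\|\na[n,u]\|_{L^\infty}\le C\eta$ and $\|[\rho^\al,u^\al]\|^2\le\cD_k$,
every term on the right except the last is at most $C\eta\cD_k$.

The last term vanishes for $\al=0$. For $\al\ne0$ we split $n=\rho+n_{st}$ and
use \eqref{comm} with $s=N-1$ and $s=N$ respectively:
\begin{align*}
|\langle[\pa^\al,n]u,F^\al\rangle|
&\le\|[\pa^\al,\rho]u\|\,\|F^\al\|
+\|[\pa^\al,n_{st}]u\|_1\|F^\al\|_{-1}\\
&\le C\|\na\rho\|_{N-1}\|\na u\|_{N-2}\|F\|_N
+C\|\na n_{st}\|_N\|\na u\|_{N-1}\|\na F\|_{N-2}\\
&\le C\eta\,\cD_1 .
\end{align*}
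Summing over $\al$ proves \eqref{step1}.

\medskip
\textbf{Step 2. Dissipation of $\rho$, $F$ and $B$.} Here we use only the
constant-coefficient system \eqref{mom}. Let $G=\ga\na\rho+F$ and $s\ge1$. Since
$\na\cdot F=-\rho$ and $\ga>1$,
\begin{equation}\label{G}
\|G\|_s^2=\ga^2\|\na\rho\|_s^2+2\ga\|\rho\|_s^2+\|F\|_s^2
\ge\|\rho\|_{s+1}^2+\|F\|_s^2 .
\end{equation}
From $\pa_tj=g-j-G$ and $\pa_tG=-\ga\na(\na\cdot j)+\na\times B+j$ we get
\[
\frac{d}{dt}\langle j,G\rangle_s+\|G\|_s^2
=\langle g-j,G\rangle_s+\ga\|\na\cdot j\|_s^2+\|j\|_s^2
+\langle j,\na\times B\rangle_s .
\]
Since $\na\cdot B=0$, Maxwell's equations give
\[
-\frac{d}{dt}\langle F,\na\times B\rangle_{s-1}+\|\na B\|_{s-1}^2
=\|\na\times F\|_{s-1}^2-\langle j,\na\times B\rangle_{s-1}.
\]
Add twice the first identity to the second. We have
$\|\na\times F\|_{s-1}\le\|G\|_s$ by \eqref{G}, and
$|\langle j,\na\times B\rangle_s|\le\|j\|_{s+1}\|\na B\|_{s-1}$. By Young's
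inequality, the functional
\[
\cI=2\langle j,G\rangle_s-\langle F,\na\times B\rangle_{s-1}
\]
therefore satisfies
\[
\frac{d}{dt}\cI+\frac12\Big(\|\rho\|_{s+1}^2+\|F\|_s^2+\|\na B\|_{s-1}^2\Big)
\le C\big(\|j\|_{s+1}^2+\|g\|_s^2\big).
\]
Now $\na^k[\rho,j,F,B]$ solves \eqref{mom} with source $\na^kg$. Let $\cI_k$ be
the functional $\cI$ for this solution, with $s=N-k-1$. By Lemma \ref{lem.g},
$|\cI_k|\le C\|\na^kU\|_{N-k}^2$ and
\begin{equation}\label{step2}
\frac{d}{dt}\cI_k+\frac12\cD_k\le C\|\na^ku\|_{N-k}^2+C\eta^2\cD_k .
\end{equation}

\medskip
\textbf{Step 3. Combination.} Set $\cE_k=\cS_k+\kappa\cI_k$. Fix $\kappa>0$ so
small that $\cE_k\sim\cS_k$ and that $\kappa$ times the first term on the right
of \eqref{step2} is absorbed by the left side of \eqref{step1}. Then
\[
\frac{d}{dt}\cE_k+\frac\kappa2\cD_k\le C\eta\,\cD_k ,
\]
and \eqref{lyap} follows once $\eta_N$ is small.
\end{proof}

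\begin{proof}[Proof of Theorem \ref{thm.main}\,{\rm(i)}]
The first four equations of \eqref{EM} form a quasilinear hyperbolic system with
symmetrizer ${\rm diag}(h'(n),nI,I,I)$, and they do not involve $n_b$. We use the
following classical result \cite{Kato}, \cite[Chapter 2]{Majda}. If
$[n_0-1,u_0,E_0,B_0]\in H^N$ with $N\ge3$ and $\inf n_0>0$, there is a unique
solution with
\[
[n-1,u,E,B]\in C([0,T];H^N)\cap C^1([0,T];H^{N-1}),
\]
where $T>0$ depends only on an upper bound for the $H^N$ norm of the data and on
positive upper and lower bounds for $n_0$. The constraints persist, since
$\pa_t(\na\cdot E+n)=0$ and $\pa_t\na\cdot B=0$.

Theorem \ref{thm.stat} with $m=N-1$ and $\ell=0$ gives
$\|n_{st}-1\|_{N+1}+\|E_{st}\|_N\le C\varepsilon_0$, so the local result applies.
As long as \eqref{small} holds, \eqref{lyap} with $k=0$ yields
\begin{equation}\label{basic}
\|U(t)\|_N^2+\int_0^t\cD_0\,dt'\le C\|U_0\|_N^2 .
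\end{equation}
For small $\varepsilon_0$ this improves \eqref{small} to $\eta\le\eta_N/2$. By
continuity, the solution is global and satisfies \eqref{small} and \eqref{basic}
for all time. Finally, \eqref{vel} and \eqref{basic} bound $\pa_tU$ in $H^{N-1}$
uniformly in $t$, which gives the Lipschitz continuity.
\end{proof}

\section{Decay in time}

We now assume the hypotheses of (ii). For small $\varepsilon_1$, part (i) applies
with both $N$ and $N+3$, and the two solutions coincide by uniqueness. Thus
\eqref{lyap} and \eqref{basic} hold for all time, and
\begin{equation}\label{top}
\sup_{t\ge0}\|U(t)\|_{N+3}\le CM .
\end{equation}
Let $P_r$ be the Fourier projection onto $\{|\xi|\le r\}$. By Plancherel's
theorem, $\|P_rv\|^2\le Cr^3\|v\|_{L^1}^2$.

\begin{lemma}\label{lem.low}
For all $t\ge0$ and $0<r\le1$ we have $\|P_rB(t)\|^2\le CM^2r^3$.
\end{lemma}

\begin{proof}
Let $W=[\sqrt\ga\,\rho,j,F,B]$. Apply $P_r$ to \eqref{mom} and test with
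$P_r[\ga\rho,j,F,B]$. This gives
\[
\frac12\frac{d}{dt}\|P_rW\|^2+\|P_rj\|^2=\langle P_rg,P_rj\rangle
\le\|P_rj\|^2+\frac14\|P_rg\|^2 .
\]
Hence, by Lemma \ref{lem.g} and \eqref{basic},
\[
\|P_rW(t)\|^2-\|P_rW(0)\|^2\le Cr^3\int_0^t\|g\|_{L^1}^2\,dt'
\le Cr^3\int_0^t\cD_0\,dt'\le CM^2r^3 .
\]
At $t=0$ we have $\|[j,F,B]\|_{L^1}\le CM$ because $n_0\le2$, and
$\|P_r\rho\|\le\|P_rF\|$ because $\rho=-\na\cdot F$ and $r\le1$. So
$\|P_rW(0)\|^2\le CM^2r^3$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}\,{\rm(ii)}]
Let $k\in\{0,1\}$ and $0<r\le1$. The dissipation misses only the lowest
derivative of $B$ and the highest derivatives of $F$ and $B$:
\[
\cE_k\le C\big(\cD_k+\|\na^kB\|^2+\|\na^N[F,B]\|^2\big).
\]
Split the first missing term at $|\xi|=r$ and the second at $|\xi|=1/r$. By Lemma
\ref{lem.low} and \eqref{top},
\begin{align*}
\|\na^kB\|^2&\le r^{-2}\|\na^{k+1}B\|^2+r^{2k}\|P_rB\|^2
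\le r^{-2}\cD_k+CM^2r^{2k+3},\\
\|\na^N[F,B]\|^2&\le r^{-2}\|\na^{N-1}[F,B]\|^2+r^6\|U\|_{N+3}^2
\le r^{-2}\cD_k+CM^2r^6 .
\end{align*}
Since $r^6\le r^{2k+3}$, it follows that $r^2\cE_k\le C\cD_k+CM^2r^{2k+5}$. This
holds at every time for every $r\in(0,1]$, so we may let $r$ depend on $t$. By
\eqref{lyap}, there is a constant $\mu\in(0,1]$ such that
\[
\frac{d}{dt}\cE_k+\mu r^2\cE_k\le CM^2r^{2k+5}.
\]
Put $\tau=t+3/\mu$ and choose $r^2=3/(\mu\tau)\le1$. Then
\[
\frac{d}{dt}\big(\tau^3\cE_k\big)\le CM^2\tau^{\frac12-k}.
\]
Integrating and using $\cE_k(0)\le CM^2$, we find
$\cE_k(t)\le CM^2(1+t)^{-\frac32-k}$. For $k=0$ this is \eqref{dec0}, and for
$k=1$ it is \eqref{dec1}.

To prove \eqref{dec2}, write the equations for $j$ and $F$ in \eqref{mom} as
\[
\pa_t\begin{pmatrix}j\\F\end{pmatrix}
=A\begin{pmatrix}j\\F\end{pmatrix}
+\begin{pmatrix}g-\ga\na\rho\\ \na\times B\end{pmatrix},\qquad
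A=\begin{pmatrix}-1&-1\\1&0\end{pmatrix}.
\]
The eigenvalues of $A$ are $(-1\pm i\sqrt3)/2$, so $|e^{tA}|\le Ce^{-t/2}$. By
Lemma \ref{lem.g}, the forcing term has $L^2$ norm at most $C\|\na U\|_{N-1}$.
Therefore \eqref{dec1} gives
\[
\|[j,F](t)\|\le CMe^{-t/2}+CM\int_0^te^{-(t-t')/2}(1+t')^{-5/4}\,dt'
\le CM(1+t)^{-5/4}.
\]
Finally, $\|u\|\le2\|j\|$, and $\|\rho\|=\|\na\cdot F\|\le CM(1+t)^{-5/4}$ by
\eqref{dec1}. This proves \eqref{dec2}, and with it Theorem \ref{thm.main}.
\end{proof}

\end{document}
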